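# Chaotic Solutions of the Autonomous Panel Flutter Equation for Almost Every Post-Buckling Load

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compressed elastic panel in a supersonic flow is described by an autonomous, damped, nonlinear beam equation. In 1982 Dowell found numerically that its motion can be chaotic. We prove that the partial differential equation has chaotic solutions. The result covers all but countably many loads above the buckling load, every sufficiently small flow parameter $\rho$, and damping of order $\rho^2$ with an arbitrary constant. The panel makes successive excursions to its two sides in any prescribed order, and periodic orders are realized by periodic solutions. In particular the topological entropy is positive. The same holds for hinged rectangular Berger plates. The proof builds closed chains of covering relations along a homoclinic orbit of the conservative beam, and does not use a computer.

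**Key words.** panel flutter, extensible beam, Berger plate, symbolic dynamics, covering relations, averaging

**AMS subject classifications.** 74F10, 74H65, 37L05, 37C29

## 1. Introduction

### 1.1. The panel flutter equation

The deflection of a hinged panel with a supersonic flow on one side is modelled by

$$u_{tt}+\delta u_t+u_{xxxx}+\Big(\gamma-\frac2\pi\int_0^\pi u_x^2\,dx\Big)u_{xx}+\rho u_x=0,\qquad u=u_{xx}=0\ \text{ at }x=0,\pi. \tag{1.1}$$

Here $\gamma$ is the compressive load, $\rho$ is the dynamic pressure of the flow, and $\delta$ is the damping. The aerodynamic terms come from piston theory [7]. Without flow the panel buckles at $\gamma=1$, and the energy is a Lyapunov function. The term $\rho u_x$ destroys this structure.

Dowell [8] integrated modal truncations of (1.1) and presented the buckled panel as an example of chaos in an autonomous system. Much is known rigorously about the equation. Bifurcations to divergence and flutter were analysed by Holmes and Marsden [9, 10]; see also [3]. Finite-dimensional global attractors exist for (1.1) and for related plate models [4, 12], and [5] surveys the field.

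The proofs of chaos known to us concern different equations. Holmes and Marsden [11] found a horseshoe for the beam without flow and with a time-periodic force, and this result was extended in [1, 2]. Yagasaki [18] treated the conservative beam $\rho=\delta=0$. Smelova and Dowell [17] applied Melnikov's method to modal truncations with flow, again with external excitation. To our knowledge it has remained open whether (1.1) itself has chaotic solutions for any $\delta>0$. We show that it does.

We work with a slightly more general equation, which also covers plates. Let $H=L^2(0,\pi)$ with $\langle u,v\rangle=\frac2\pi\int_0^\pi uv\,dx$ and norm $|\cdot|$. Fix $a\ge0$, and let $A=-\partial_x^2+a$ with domain $H^2\cap H^1_0$ and $B=\partial_x$. Consider

$$u''+\delta u'+A^2u+(\langle Au,u\rangle-\gamma)Au+\rho Bu=0. \tag{1.2}$$

For $a=0$ this is (1.1). The nonlinearity is locally Lipschitz on $X=D(A)\times H$, and the energy grows at most exponentially. Hence (1.2) generates a continuous flow on $X$.

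The operator $A$ has eigenfunctions $e_k=\sin kx$ and eigenvalues $\mu_k=k^2+a$. We call a load $\gamma$ *nonresonant* if $\mu_m<\gamma<\mu_{m+1}$ for some $m\ge1$ and the frequencies

$$\omega_l=\sqrt{\mu_l(\mu_l-\gamma)},\qquad l>m,$$

are linearly independent over $\mathbb Q$. All but countably many $\gamma>\mu_1$ are nonresonant. Indeed, a nontrivial sum $\sum n_l\omega_l$ is analytic in $\gamma$, and it is not identically zero because its terms have different branch points. If $a=0$, the product of these sums over all changes of sign is a nonzero integer polynomial in $\gamma$. So for (1.1) every transcendental $\gamma>1$ is nonresonant.

For $\rho=\delta=0$, equation (1.2) has the homoclinic solutions $\pm q(t)e_m$, where

$$q(t)=\frac{\sqrt2\,\lambda}{\mu_m\cosh\lambda t},\qquad \lambda^2=\mu_m(\gamma-\mu_m).$$

Each is a single excursion of the panel away from the flat state and back. Our main results are the following.

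**Theorem 1.1.** *Let $a\ge 0$, $a\ne\frac12$, let $\gamma_0$ be nonresonant, and let $K>1$. There are $\varepsilon,C>0$ such that the following holds whenever*

$$|\gamma-\gamma_0|<\varepsilon,\qquad 0<\rho<\varepsilon,\qquad K^{-1}\rho^2\le\delta\le K\rho^2. \tag{1.3}$$

*For every $\sigma\in\{-1,1\}^{\mathbb Z}$ there are times $t_n$ with $t_0=0$ and a solution $u$ of (1.2), defined on $\mathbb R$, such that*

$$\rho^{-1/2}\le t_{n+1}-t_n\le C\rho^{-2},\qquad \sup_{t\in\mathbb R}\big\|(u-u_\sigma,\,u'-u_\sigma')(t)\big\|_X\le C\rho, \tag{1.4}$$

*where $u_\sigma(t)=\sum_n\sigma_nq(t-t_n)e_m$. If $\sigma$ is periodic, then $u$ can be chosen periodic.*

**Theorem 1.2.** *Under the assumptions of Theorem 1.1, the flow of (1.2) has a compact invariant set in $X$ which contains infinitely many periodic orbits and has topological entropy at least $\rho^2/C$.*

**Corollary 1.3.** *Let $\Omega=(0,\pi)\times(0,\ell)$ with $\ell\neq\sqrt2\,\pi$, and put $a=\pi^2/\ell^2$. For parameters as in Theorem 1.1, the hinged Berger plate*

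$$W_{tt}+\delta W_t+\Delta^2W+\Big(\gamma-\int_\Omega|\nabla W|^2\Big)\Delta W+\rho W_x=0,\qquad W=\Delta W=0\ \text{ on }\partial\Omega,$$

*has a compact invariant set with infinitely many periodic orbits and positive topological entropy.*

The corollary follows from Theorem 1.2 by the substitution $W=2(\pi\ell)^{-1/2}u(x,t)\sin(\pi y/\ell)$.

### 1.2. Outline of the proof of Theorem 1.1

For small $\rho$ there are two time scales. An excursion takes a time of order one, while the damping acts over times of order $\rho^{-2}$. The modes $l>m$ oscillate with amplitudes of order $\rho$, and each excursion scatters them by an affine map. The panel can return to the flat state only if an energy balance at order $\rho^2$ holds. We satisfy this balance by choosing the phase at which mode $m+1$ enters the excursion. That phase is set by the preceding waiting time.

The difficulty is that every oscillating mode can be amplified by an excursion, and weak damping does not compensate for this. We therefore use cycles with two stages.

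- In the first stage many excursions follow each other quickly. The flow feeds mode $m+1$, whose amplitude grows linearly with the number of excursions. The waiting times are chosen by Kronecker's theorem so that the higher modes stay bounded.
- In the second stage the panel stays nearly flat for a time of order $\rho^{-2}$. All amplitudes shrink by a fixed factor, and the cycle closes.

Mode $m+1$ is kept much larger than the higher modes, so it dominates the energy balance. This is why no restriction on $K$ is needed.

Several ingredients are known. Our conditions (C1) and (C2) are covering relations with one exit direction in the sense of Zgliczyński and Gidea [19]. Closed chains of such relations, alternating with slow passages, were used for a fast-slow system in [6]. Allowing one jump per excursion and then removing it is Lin's method [15]. The use of scattering along a saddle-centre loop comes from the Hamiltonian theory [14, 16].

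### 1.3. Organization of the paper

Section 2 describes the linearization along the homoclinic orbit. Section 3 constructs the chain of covering relations for the limit $\rho\to0$. Section 4 shows that true solutions follow the limit problem. Section 5 contains the proofs of Theorems 1.1 and 1.2.

## 2. The singular orbit and its linearization

### 2.1. Notation

Fix $a$, $\gamma_0$ and $K$, and let $\gamma$ range over a compact neighbourhood of $\gamma_0$ in $(\mu_m,\mu_{m+1})$. Put

$$\kappa=\delta/\rho^2\in[K^{-1},K],\qquad L=\rho^{-1/2},\qquad \Lambda_k=\mu_k(\mu_k-\gamma).$$

For $u=\sum u_ke_k$ and $p(u)=\langle Au,u\rangle$, equation (1.2) reads

$$u_k''+\delta u_k'+(\Lambda_k+\mu_kp(u))u_k+\rho(Bu)_k=0. \tag{2.1}$$

The matrix of $B$ is skew. Its entries are $B_{lk}=4lk/(\pi(l^2-k^2))$ if $l+k$ is odd, and $B_{lk}=0$ otherwise.

Until Section 5.4 we truncate (2.1) to the modes $k\le N$, where $N>m$ is arbitrary. **All constants, including those in $O(\cdot)$, are independent of $N$, $\gamma$, $\rho$, $\delta$ and $\sigma$.** We always have $|Bu|\le|A^{1/2}u|$. The energy

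$$E=\tfrac12|u'|^2+\tfrac12\sum_k\Lambda_ku_k^2+\tfrac14p(u)^2$$

satisfies

$$E'=-\delta|u'|^2-\rho\langle Bu,u'\rangle. \tag{2.2}$$

The modes $k\le m$ are called *hyperbolic* and the modes $l>m$ *elliptic*. We write $u=u^h+u^e$ accordingly. For $l>m$ we have $\Lambda_l=\omega_l^2$, the numbers $\omega_l$ and $\mu_l$ are comparable to $l^2$, and $\omega_{l+1}-\omega_l\ge1$. The *amplitude* of an elliptic function $y$ is the complex vector $\zeta[y](t)$ with components

$$\zeta_l[y](t)=e^{-i\omega_lt}\big(y_l'(t)+i\omega_ly_l(t)\big).$$

Its Euclidean norm is equivalent to $\|(y,y')\|_X$.

Put $V_k=\mu_k\mu_mq^2$ and $f_k=-B_{km}q$. Substituting $u=qe_m+\rho y$ in (2.1) gives, at first order in $\rho$,

$$y_k''+(\Lambda_k+V_k)y_k=f_k,\qquad k\ne m. \tag{2.3}$$

### 2.2. The hyperbolic modes

**Lemma 2.1.** *(a) For $k<m$, the homogeneous equation associated with (2.3) has no nonzero solution bounded on $\mathbb R$. Equation (2.3) has a unique bounded solution $g_k$. It is even, and decays exponentially together with its derivatives.*

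*(b) The equation $\eta''+(\Lambda_m+3V_m)\eta=0$ has no nonzero solution that is bounded on a half-line and has $\eta'(0)=0$.*

*Proof.* Since $\Lambda_k<0$ for $k\le m$, bounded solutions of the homogeneous equations decay exponentially.

The positive function $q$ solves $q''+(\Lambda_m+V_m)q=0$, so $-\partial_t^2-\Lambda_m-V_m\ge0$ on $L^2(\mathbb R)$. For $k<m$,

$$-\Lambda_k-V_k=\frac{\mu_k}{\mu_m}(-\Lambda_m-V_m)+\mu_k(\mu_m-\mu_k).$$

Hence $-\partial_t^2-\Lambda_k-V_k\ge\mu_k(\mu_m-\mu_k)>0$, which gives (a).

In (b), the solutions bounded on a half-line are the multiples of $q'$, and $q''(0)\ne0$. ∎

### 2.3. Scattering of the elliptic modes

For $z\in\mathbb C^{N-m}$, let $y^z$ be the solution of the equations (2.3) with $l>m$ for which $\zeta[y^z](-\infty)=z$. Put $z^+=\zeta[y^z](+\infty)$.

**Lemma 2.2.** *(a) The solution $y^z$ exists and $|\zeta[y^z]|\le C(1+|z|)$. Its amplitude approaches $z$ and $z^+$ with error at most $C(1+|z|)e^{-\lambda|t|}$. The map $z\mapsto(y^z(0),(y^z)'(0))$ is an affine bijection, uniformly bi-Lipschitz in the norm of $X$.*

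*(b) If $y$ solves the same equations with an additional force $F$ on an interval $I\ni t_*$, then on $I$*

$$|\zeta[y-y^z]|\le C\Big(|\zeta[y-y^z](t_*)|+\int_I|F|\,dt\Big).$$

*(c) We have $z_l^+=S_lz_l+b_l$, where $S_l$ is real-linear and*

$$\det S_l=1,\qquad\|S_l^{\pm1}\|\le1+C/\omega_l,\qquad|b_l|\le C/\omega_l^2.$$

*Proof.* The amplitudes satisfy $\zeta_l'=e^{-i\omega_lt}(f_l-V_ly_l)$. Here $|V_ly_l|\le Cq^2|\zeta_l|$ and $\sum f_l^2\le Cq^2$. Gronwall's inequality gives (a) and (b).

Conservation of the Wronskian gives $\det S_l=1$. For a homogeneous solution, $\mathcal E=y'^2+(\omega_l^2+V_l)y^2$ satisfies $|\mathcal E'|\le\omega_l^{-2}|V_l'|\,\mathcal E$. Since $\int|V_l'|\le C\omega_l$, this bounds $S_l^{\pm1}$.

Finally, $y_l-f_l/(\omega_l^2+V_l)$ has the same limiting amplitudes as $y_l$. It solves (2.3) with $f_l$ replaced by $-(f_l/(\omega_l^2+V_l))''$, whose $L^1$ norm is at most $C\omega_l^{-2}$. This bounds $b_l$. ∎

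Define the *gain* $Q(z)=\sum_{l>m}Q_l(z_l)$ by

$$Q_l(z_l)=2\int_{\mathbb R}f_l\,(y^z_l)'\,dt-\tfrac12\big(|z_l^+|^2-|z_l|^2\big).$$

It is the work done by the flow minus the energy left in the elliptic modes, in units of $\rho^2$. By Lemma 2.2, $\sum_{l>m+1}Q_l$ is uniformly bounded on bounded sets. The first elliptic mode has the following exact description.

**Lemma 2.3.** *There are affine coordinates $(s,v)$ on $\mathbb C$, a real affine function $h$, a unit complex number $d$ and a number $J>0$, all continuous in $\gamma$, such that*

$$z_{m+1}=(v-s+ih(s))\,\bar d,\qquad z_{m+1}^+=(v+s+ih(s))\,d,\qquad Q_{m+1}=2v(J-s).$$

*Proof.* We drop the index $m+1$. In the time $\tau=\lambda t$ the homogeneous equation is the Pöschl–Teller equation

$$\ddot y+\big(\varpi^2+\nu(\nu+1)\operatorname{sech}^2\tau\big)y=0,\qquad\varpi=\omega/\lambda,\quad\nu(\nu+1)=2\mu_{m+1}/\mu_m,\quad \nu>0.$$

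The ratio $\mu_{m+1}/\mu_m$ lies in $(1,4]$, and it equals $3$ only if $m=1$ and $a=\frac12$. Thus $\nu$ is not an integer.

Let $y_e$ and $y_o$ be nonzero even and odd homogeneous solutions, with amplitudes $c_e$ and $c_o$ at $+\infty$. If a function has amplitude $c$ at $+\infty$, its amplitude at $-\infty$ is $-\bar c$ when it is even and $\bar c$ when it is odd. We need two facts.

*First, $\operatorname{Re}(c_e\bar c_o)\ne0$.* Otherwise $S$ preserves the modulus, so it is a rotation and the potential is reflectionless. But the solution asymptotic to $e^{i\varpi\tau}$ at $+\infty$ is

$$e^{i\varpi\tau}\,{}_2F_1\big(-\nu,\nu+1;1-i\varpi;\tfrac12(1-\tanh\tau)\big).$$

At $-\infty$ it contains $e^{-i\varpi\tau}$ with the coefficient $\Gamma(1-i\varpi)\Gamma(i\varpi)/(\Gamma(-\nu)\Gamma(\nu+1))$; see also [13, §25]. This coefficient is nonzero because $\nu\notin\mathbb Z$.

*Second, $\int fy_o'\,dt\ne0$.* Since $B_{m+1,m}\ne0$, this integral is a nonzero multiple of $I_1$, where $I_n=\int\phi_ny_o\,d\tau$ and $\phi_n=\operatorname{sech}^n\tau\tanh\tau$. We have $\ddot\phi_n=n^2\phi_n-(n+1)(n+2)\phi_{n+2}$. Integrating by parts twice gives

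$$(n^2+\varpi^2)I_n=\big((n+1)(n+2)-\nu(\nu+1)\big)I_{n+2}.$$

If $I_1=0$, then $I_n=0$ for all odd $n$. This is impossible for large $n$, since $y_o\tanh\tau$ is bounded and vanishes to exactly second order at $0$.

Choose the sign of $y_o$ so that $J=|c_o|^{-1}\int fy_o'\,dt$ is positive, and put $d=c_o/|c_o|$. Every solution of (2.3) is the sum of an even solution and $vy_o/|c_o|$ for some $v\in\mathbb R$. The amplitudes at $+\infty$ of the even solutions fill a line with direction $c_e$. By the first fact, this line can be written as $\{(s+ih(s))d:s\in\mathbb R\}$. The formulas for $z$ and $z^+$ follow, and $|z^+|^2-|z|^2=4sv$. The even part contributes nothing to $\int fy'$, so $2\int fy'=2Jv$. ∎

## 3. Covering relations for the limit problem

Write $z=(s,v,w)$, where $w=(z_l)_{l>m+1}$. Between two excursions each amplitude is rotated, and in a long passage it is also damped.

### 3.1. The higher modes

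For $l>m+1$, the trace of $e^{i\theta}S_l$ changes sign when $\theta$ increases by $\pi$. Choose $\theta_l$ such that $G_l=e^{i\theta_l}S_l$ has trace zero. Then $G_l^2=-I$. The map $z_l\mapsto e^{i\theta_l}z_l^+$ has the fixed point

$$z_l^*=\tfrac12(I+G_l)e^{i\theta_l}b_l,\qquad|z_l^*|\le C/\omega_l^2.$$

Put $w^*=(z_l^*)$ and

$$\|z_l\|_l^2=\tfrac12\big(|z_l|^2+|G_lz_l|^2\big),\qquad\|w\|^2=\sum_{l>m+1}\|z_l\|_l^2.$$

The norm $\|\cdot\|$ is uniformly equivalent to $|\cdot|$, and $G_l$ is an isometry for $\|\cdot\|_l$.

**Lemma 3.1.** *Let $\tilde w=(\tilde z_l)$ with $\tilde z_l=r\,e^{i(\theta_l+\varphi_l)}z_l^+$, where $r>0$ and the $\varphi_l$ are real.*

*(a) If $r=1$ and $|\varphi_l|\le\tau\omega_l$ for all $l$, with $\tau\le1$, then $\|\tilde w-w^*\|\le(1+C\tau)\|w-w^*\|+C\tau$.*

*(b) In every case, $\|\tilde w-w^*\|\le C_0r(\|w-w^*\|+1)+\|w^*\|$.*

*Proof.* By Lemma 2.2(c), the quadratic forms $\|\cdot\|_l^2$ and $|\cdot|^2$ differ by a form of norm at most $C/\omega_l$. Differentiating $\|e^{i\varphi}z_l\|_l^2$ in $\varphi$ therefore gives $\|e^{i\varphi}z_l\|_l\le e^{C|\varphi|/\omega_l}\|z_l\|_l$. For $r=1$,

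$$\tilde z_l-z_l^*=e^{i\varphi_l}G_l(z_l-z_l^*)+(e^{i\varphi_l}-1)z_l^*.$$

The last term has norm at most $C\tau/\omega_l$, which is square summable. This proves (a). Part (b) follows from the equivalence of the norms. ∎

### 3.2. A closed chain

Fix a constant $\beta\ge1+2\|w^*\|$, and then an integer $R\ge2$ with $R\ge2C_0(2\beta+1)$. Let $M$ be a large integer. In this subsection, constants do not depend on $M$. For $j=M,\dots,RM$ define the compact convex set

$$D_j=\Big\{z:\ |s-J|\le\frac2{\sqrt M},\quad|v-2Jj|\le\frac{M+4j}{\sqrt M},\quad\|w-w^*\|\le\beta\Big(1+\frac j{RM}\Big)\Big\}.$$

A step with $j<RM$ is *short*, and we put $j^+=j+1$ and $r_j=1$. The step $j=RM$ is *long*, and we put $j^+=M$ and $r_j=1/R$.

Let $z\in D_j$ and $\xi\in[-1,1]$. Put $\tilde s=J+\xi/\sqrt M$. For large $M$ we can define $\tilde v>\tilde s$ and $\psi=\psi_j(z,\xi)\in(-\pi,\pi)$, continuously in $(z,\xi)$, by

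$$\tilde v-\tilde s+ih(\tilde s)=r_je^{i\psi}\big(v+s+ih(s)\big). \tag{3.1}$$

Choose $\theta_{m+1}$ with $e^{i\theta_{m+1}}=\bar d^{\,2}$. By Lemma 2.3, the number

$$\tilde z_{m+1}=r_je^{i(\theta_{m+1}+\psi)}z^+_{m+1} \tag{3.2}$$

has coordinates $(\tilde s,\tilde v)$.

Let $\mathcal F_j(z,\xi)$ be the set of vectors $\tilde z$ that satisfy (3.2) and

$$\tilde z_l=r_je^{i(\theta_l+\varphi_l)}z_l^+,\qquad l>m+1.$$

In a short step we require $|\varphi_l|\le M^{-5/4}\omega_l$. In the long step the phases $\varphi_l$ are arbitrary. Finally, put $q_*=\int_{\mathbb R}q'^2\,dt$.

**Proposition 3.2.** *In every short step, $\psi=O(M^{-3/2})$. For each sufficiently large $M$ there is $\varepsilon_1>0$ with the following property. If $z\in D_j$, $\xi\in[-1,1]$, and $\hat z$ is within distance $\varepsilon_1$ of $\mathcal F_j(z,\xi)$, then*

*(C1) $\hat z\in D_{j^+}$;*

*(C2) if $\xi=\pm1$, then $\pm(\kappa q_*-Q(\hat z))\ge1$.*

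*Proof.* On $D_j$ we have $v=2Jj+O(\sqrt M)$ and $h(s)=h(J)+O(M^{-1/2})$. Taking moduli in (3.1) gives

$$\tilde v=\tilde s+r_j(v+s)+O(1/M).$$

In a short step it follows that

$$|\tilde v-2J(j+1)|\le|v-2Jj|+3M^{-1/2}+O(1/M),$$

while the width allowed for $v$ increases by $4M^{-1/2}$. The numbers $\tilde v-\tilde s+ih(\tilde s)$ and $v+s+ih(s)$ both have argument $h(J)/(2Jj)+O(M^{-3/2})$, so $\psi=O(M^{-3/2})$. By Lemma 3.1(a), $\|w-w^*\|$ increases by at most $CM^{-5/4}$, while its allowed value increases by $\beta/(RM)$.

In the long step,

$$|\tilde v-2JM|\le(4+1/R)\sqrt M+O(1),$$

while the allowed width is $5\sqrt M$. By Lemma 3.1(b), $\|\tilde w-w^*\|\le\beta/2$.

In both cases $|\tilde s-J|\le M^{-1/2}$. So for large $M$ all the inequalities defining $D_{j^+}$ hold with a uniform positive margin. This gives (C1).

By Lemma 2.3, $Q(\hat z)=2\hat v(J-\hat s)+O(1)$ on $D_{j^+}$, and $\hat v\ge JM$. If $\xi=\pm1$ and $\varepsilon_1$ is small, then $\mp Q(\hat z)\ge J\sqrt M-O(1)$. This gives (C2) for large $M$. ∎

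## 4. Solutions near the singular orbit

Let $\chi$ be a smooth even function, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Put

$$U(t)=\chi(t/L)\Big(q(t)e_m+\rho\sum_{k<m}g_k(t)e_k\Big).$$

The errors caused by the cut-off are smaller than every power of $\rho$. In this section $\rho$ is sufficiently small. Constants in $O(\cdot)$ may depend on the bounds $Z$ and $C_1$ in the statements, and errors in vectors are measured in norm.

### 4.1. The slow passage

**Lemma 4.1.** *There are uniformly bounded real numbers $c_l$ and $c_{lk}$ with the following property. Put*

$$\Theta_l(t,z)=\rho^2c_lt+\kappa^{-1}(1-e^{-\delta t})\sum_{k>m}c_{lk}|z_k|^2.$$

*Let $u$ solve (2.1) on an interval $[t_*,t^*]$ of length at most $C_1\rho^{-2}$. Suppose that $|u^h|+|(u^h)'|\le C_1\rho^2$ and $|\zeta[u^e]|\le Z\rho$ there. Then, with $z=\rho^{-1}\zeta[u^e](t_*)$,*

$$\rho^{-1}\zeta[u^e](t)=\Big(e^{-\delta(t-t_*)/2+i\Theta_l(t-t_*,z)}z_l\Big)_{l>m}+O(\rho).$$

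*Proof.* We first remove the coupling of order $\rho$. For $l>m$ and $k\neq l$ put $\Xi_{lk}=B_{lk}/(\Lambda_l-\Lambda_k)$, and put $\Xi_{ll}=0$. We have

$$\Lambda_l-\Lambda_k=(l^2-k^2)(\mu_l+\mu_k-\gamma),\qquad\mu_l+\mu_k-\gamma\ge c(l^2+k^2).$$

Hence $l^2|\Xi_{lk}|\le C(l-k)^{-2}$, and by Schur's test $\Xi:H\to D(A)$ is bounded. With $\Lambda=\operatorname{diag}(\Lambda_k)$ we have $(\Lambda\Xi-\Xi\Lambda)Y=(BY)^e$.

Let $Y=u/\rho$ and $y=Y^e+\rho\,\Xi Y$. Then $(y,y')=(Y,Y')+O(\rho)$ in $X$. Equation (2.1) gives

$$\begin{aligned}y''+\delta y'+\Lambda y&=-\rho^2\big(\Xi BY+p(Y)AY^e\big)-\rho^3p(Y)\,\Xi AY\\&=-\rho^2\big(\Xi By+p(y)Ay\big)+O(\rho^3).\end{aligned}$$

Therefore $\alpha=\zeta[y]$ solves $\alpha'=\rho^2F(t,\alpha)+O(\rho^3)$. With $\tilde\alpha_k=e^{i\omega_kt}\alpha_k$, the field is

$$F_l=-e^{-i\omega_lt}\Big(\kappa\operatorname{Re}\tilde\alpha_l+\sum_{k>m}\frac{(\Xi B)_{lk}}{\omega_k}\operatorname{Im}\tilde\alpha_k+\frac{\mu_l}{\omega_l}\operatorname{Im}\tilde\alpha_l\sum_{k>m}\frac{\mu_k}{\omega_k^2}(\operatorname{Im}\tilde\alpha_k)^2\Big).$$

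Expand $F_l$ into monomials in $\alpha,\bar\alpha$ times exponentials in $t$. The frequencies that occur are $0$, $-2\omega_l$, $-\omega_l\pm\omega_k$, $\pm2\omega_k$ and $-2\omega_l\pm2\omega_k$. Those which do not vanish have modulus at least $\min(1,\omega_{m+1})$. The terms with frequency zero add up to

$$\bar F_l(\alpha)=\Big(-\frac\kappa2+ic_l+i\sum_kc_{lk}|\alpha_k|^2\Big)\alpha_l.$$

Here $c_l=(\Xi B)_{ll}/(2\omega_l)$, while $c_{lk}=\mu_l\mu_k/(4\omega_l\omega_k^2)$ for $k\ne l$, and $c_{ll}=3\mu_l^2/(8\omega_l^3)$.

Integrate each remaining term in $t$, and call the sum $\Phi(t,\alpha)$. Then $\partial_t\Phi=F-\bar F$. The matrix $((\Xi B)_{lk}/\omega_k)$ has bounded Hilbert–Schmidt norm, because $|\Xi Be_k|\le Ck$. The cubic terms in the $l$-th component are majorized by $C|\alpha_l||\alpha|^2$. So $F$, $\bar F$, $\Phi$ and their derivatives in $\alpha$ are bounded on bounded sets, uniformly in $t$ and $N$.

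Consequently $\alpha^\circ=\alpha-\rho^2\Phi(t,\alpha)$ solves $(\alpha^\circ)'=\rho^2\bar F(\alpha^\circ)+O(\rho^3)$. By Gronwall's inequality it stays within $O(\rho)$ of a solution of the averaged equation for a time $C_1\rho^{-2}$. The solutions of the averaged equation are the expressions in the statement. ∎

### 4.2. From one excursion to the next

**Lemma 4.2.** *For every $Z_0$ there is $Z$ such that the following holds for every $C_1$ and all small $\rho$. Let $|z|\le Z_0$, let $\sigma,\hat\sigma\in\{-1,1\}$, and let $2L\le T\le C_1\rho^{-2}$. Let $u$ solve (2.1) on $[0,T']\subset[0,T]$, with*

$$u^h(t)=\sigma U(t)+\hat\sigma U(t-T)+\eta(t),\qquad|\eta|+|\eta'|\le C_1\rho^2,\qquad|\zeta[u^e]|\le Z\rho.$$

*Suppose that $u^e$ and $\sigma\rho y^z$ have the same Cauchy data at $0$. Then $|\zeta[u^e]|\le(Z-1)\rho$ on $[0,T']$.*

*If $T'=T$, define $\hat z$ by requiring that $u^e(T+\cdot)$ and $\hat\sigma\rho y^{\hat z}$ have the same Cauchy data at $0$. Then*

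$$\hat z=\Big(\sigma\hat\sigma\,e^{-\delta T/2+i\omega_lT+i\Theta_l(T,z^+)}z_l^+\Big)_{l>m}+O(\rho^{1/2}). \tag{4.1}$$

*Moreover $\sigma u^e/\rho$ on $[0,L]$, and $\hat\sigma u^e(T+\cdot)/\rho$ on $[-L,0]$, differ from $y^z$ and $y^{\hat z}$ respectively by $O(\rho^{1/2})$ in amplitude.*

*Proof.* On $[0,L]$ we have $u=\sigma qe_m+O(\rho)$ in $D(A)$, and $p(u)=\mu_mq^2+O(\rho^2)$. So $\sigma u^e/\rho$ solves (2.3) with an additional force $O(\rho)$. By Lemma 2.2(b), it differs from $y^z$ by $O(\rho L)=O(\rho^{1/2})$. Its amplitude at time $L$ is therefore $z^++O(\rho^{1/2})$.

On $[L,T-L]$ we have $u^h=\eta$, and Lemma 4.1 applies. Replacing the elapsed time $T-2L$ by $T$ in its conclusion costs $O(\rho^2L)$.

On $[T-L,T]$ we use Lemma 2.2 again. Moving the origin of time to $T$ multiplies the $l$-th amplitude by $e^{i\omega_lT}$, and the change of sign contributes $\sigma\hat\sigma$. This gives (4.1) and the last statement.

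On each of the three intervals, or on its part in $[0,T']$, the approximating function has amplitude at most $C(1+Z_0)$. This $C$ comes from Lemma 2.2 alone, since the averaged flow does not increase norms. We take $Z=C(1+Z_0)+2$. ∎

### 4.3. The energy balance

Square brackets denote the jump of a function, that is, its right limit minus its left limit.

**Lemma 4.3.** *Let $u$ solve (2.1) on $[-L,0]$ and on $[0,L]$, with $u^h=\sigma U+\eta$ and $|\eta|+|\eta'|\le C_1\rho^2$. Suppose that $u_k$ and $u_k'$ are continuous at $0$ for $k\ne m$, and that $u_m'(0^\pm)=0$. Suppose also that $\sigma u^e/\rho$ differs from $y^z$ by $O(\rho^{1/2})$ in amplitude, where $|z|\le Z$. Then*

$$\sigma[u_m]\,\big(\lambda^2q(0)+O(\rho^2)\big)=\rho^2\big(\kappa q_*-Q(z)\big)+O(\rho^{5/2}).$$

*Proof.* Only $u_m$ can jump. Between its two one-sided values,

$$\partial E/\partial u_m=(\Lambda_m+\mu_mp)u_m=\sigma\lambda^2q(0)+O(\rho^2).$$

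So the left-hand side of the claim is $[E]$. By (2.2),

$$[E]=E(L)-E(-L)+\delta\int_{-L}^L|u'|^2\,dt+\rho\int_{-L}^L\langle Bu,u'\rangle\,dt.$$

At $t=\pm L$ we have $u^h=\eta$ and $p=O(\rho^2)$. Hence

$$E(L)-E(-L)=\tfrac12\rho^2\big(|z^+|^2-|z|^2\big)+O(\rho^{5/2}).$$

The damping term equals $\rho^2\kappa q_*+O(\rho^3)$.

For the last term, write $\sigma u=qe_m+\rho y+O(\rho^{3/2})$, and likewise for $u'$. Here $y_k=g_k$ for $k<m$, $y_m=0$ and $y^e=y^z$. Since $B$ is skew and $q,q'$ are integrable, the term equals

$$\rho^2\sum_{k\ne m}B_{km}\int_{\mathbb R}(qy_k'-q'y_k)\,dt+O(\rho^{5/2})=-2\rho^2\sum_{k\ne m}\int_{\mathbb R}f_ky_k'\,dt+O(\rho^{5/2}).$$

The integrals with $k<m$ vanish, because $f_k$ and $g_k$ are even. Adding the three terms proves the lemma. ∎

## 5. Proofs of Theorems 1.1 and 1.2

### 5.1. The waiting times

For $j\in\{M,\dots,RM\}$ and $\epsilon\in\{-1,1\}$ we define a continuous function $T=T_{j,\epsilon}(z,\xi)$ on $D_j\times[-1,1]$. The sign $\epsilon$ will be the product of two consecutive entries of $\sigma$.

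*Short steps.* Choose $N_1>m$ such that $M^{-5/4}\omega_l\ge\pi$ for $l>N_1$. By Kronecker's theorem, at $\gamma=\gamma_0$ some finite segment of the curve $t\mapsto(\omega_lt)_{m<l\le N_1}$ is $\frac12M^{-3/2}$-dense in the torus, in the maximum norm. The corresponding segment is $M^{-3/2}$-dense for all $\gamma$ near $\gamma_0$, and so are its translates in time. We shrink the neighbourhood of $\gamma_0$ accordingly.

Thus there is $T^0\in[2L+1,2L+C]$, with $C$ depending on $M$, such that

$$\epsilon e^{i\omega_lT^0}=e^{i(\theta_l+\varphi^0_l)},\qquad|\varphi_l^0|\le M^{-3/2},\qquad m<l\le \min(N,N_1).$$

Put

$$T=T^0+\big(\psi_j(z,\xi)-\varphi^0_{m+1}\big)/\omega_{m+1}.$$

Then $\epsilon e^{i\omega_{m+1}T}=e^{i(\theta_{m+1}+\psi)}$. By Proposition 3.2, $T-T^0=O(M^{-3/2})$ with a constant independent of $M$. So for large $M$,

$$\epsilon e^{i\omega_lT}=e^{i(\theta_l+\varphi_l)}\quad\text{with}\quad|\varphi_l|\le M^{-5/4}\omega_l,\qquad l>m+1.$$

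For $l>N_1$ this condition is automatic. **We now fix $M$.** In a short step $\delta T$ and all $\Theta_l(T,z^+)$ are $O(\rho^{3/2})$.

*The long step.* Let $T^0=(2/\delta)\log R$, and define $\varphi^0\in(-\pi,\pi]$ by $\epsilon e^{i\omega_{m+1}T^0}=e^{i(\theta_{m+1}+\varphi^0)}$. Put

$$T=T^0+\big(\psi_j(z,\xi)-\varphi^0-\Theta_{m+1}(T^0,z^+)\big)/\omega_{m+1}.$$

Then $T-T^0=O(1)$. Hence $e^{-\delta T/2}=1/R+O(\rho^2)$ and $\Theta_{m+1}(T,z^+)=\Theta_{m+1}(T^0,z^+)+O(\rho^2)$.

In both cases $2L\le T\le C\rho^{-2}$. Moreover, if $T=T_{j,\sigma\hat\sigma}(z,\xi)$, then the vector $\hat z$ in (4.1) satisfies

$$\operatorname{dist}\big(\hat z,\mathcal F_j(z,\xi)\big)=O(\rho^{1/2}). \tag{5.1}$$

### 5.2. The hyperbolic equations

Let $\sigma$ and a sequence of times $T_n\ge2L$ be periodic with period $P$. Put $t_0=0$, $t_{n+1}=t_n+T_n$, and $\mathbf U(t)=\sum_n\sigma_nU(t-t_n)$.

Consider $t_P$-periodic functions $\eta=(\eta_1,\dots,\eta_m)$ that are $C^2$ on each segment $[t_n,t_{n+1}]$. We require $\eta_k\in C^1(\mathbb R)$ for $k<m$, and $\eta_m'(t_n^\pm)=0$. The component $\eta_m$ may jump at the points $t_n$. On such functions define

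$$\begin{aligned}(\mathcal L\eta)_k&=\eta_k''+\delta\eta_k'+(\Lambda_k+\mu_k\mu_m\mathbf U_m^2)\eta_k,\qquad k<m,\\(\mathcal L\eta)_m&=\eta_m''+\delta\eta_m'+(\Lambda_m+3\mu_m^2\mathbf U_m^2)\eta_m.\end{aligned}$$

**Lemma 5.1.** *For small $\rho$, the equation $\mathcal L\eta=F$ has a unique solution for every $t_P$-periodic $F$ that is continuous on each segment. It satisfies*

$$\sup\big(|\eta|+|\eta'|+|\eta''|\big)\le C_2\sup|F|,$$

*with $C_2$ independent of $P$ and of the $T_n$.*

*Proof.* The problem reduces to a square linear system for the constants of integration, so it suffices to prove the estimate. The equation and interpolation bound $\eta'$ and $\eta''$ by $C(\sup|\eta|+\sup|F|)$.

Suppose the estimate fails. Then for some $k$ there is a sequence of problems with $\rho\to0$, $\sup|\eta_k|=1$ and $\sup|F_k|\to0$. Take points where $|\eta_k|=1$, and pass to a subsequence along which $\gamma$ converges.

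If the distance from these points to $\{t_n\}$ tends to infinity, translation yields a nonzero bounded solution of $\eta''+\Lambda_k\eta=0$ on $\mathbb R$. This is impossible because $\Lambda_k<0$. Otherwise we translate the nearest $t_n$ to the origin. The limit then contradicts Lemma 2.1(a) if $k<m$, and Lemma 2.1(b) if $k=m$. ∎

Let $Z_0$ bound all the sets $D_j$, and take $Z\ge Z_0$ from Lemma 4.2. Let $\Pi$ be the radial retraction of the elliptic modes onto the ball $\sum\omega_l^2u_l^2\le Z^2\rho^2$.

For $u^h=\mathbf U+\eta$, the hyperbolic equations in (2.1) take the form $\mathcal L\eta=\mathcal R(t,\eta,u^e)$, where $\mathcal R$ contains no derivatives of the unknowns. For $|\eta|\le1$,

$$|\mathcal R(t,\eta,\Pi u^e)|\le C_3\big(\rho^2+\rho|\eta|+|\eta|^2\big). \tag{5.2}$$

Indeed, the terms of order one cancel by the equation for $q$. The terms of order $\rho$ cancel by the equations for the $g_k$ and because $B_{mm}=0$. The damping of $\mathbf U$ is $O(\rho^2)$, and the terms linear in $\eta$ with coefficients of order one are contained in $\mathcal L$.

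Fix $C_1\ge2C_2C_3$ so large that all waiting times are at most $C_1\rho^{-2}$. From now on only $\rho$ is decreased.

### 5.3. Periodic solutions of the truncated system

Let $\sigma$ be periodic. Let $P$ be a common multiple of its period and of $P_0=(R-1)M+1$, and put $j(n)=M+(n\bmod P_0)$. Then $j(n+1)=j(n)^+$.

Let $\mathcal C$ be the closed, bounded, convex set of families $(z^n,\xi^n,\eta^n)_{n\in\mathbb Z/P}$ with

$$z^n\in D_{j(n)},\qquad\xi^n\in[-1,1],\qquad\eta^n\in C([0,1],\mathbb R^m),\qquad\sup|\eta^n|\le C_1\rho^2.$$

We define a map $\mathcal C\to\mathcal C$ in four steps.

1. Put $T_n=T_{j(n),\sigma_n\sigma_{n+1}}(z^n,\xi^n)$. On $[t_n,t_{n+1}]$ let $\eta(t)=\eta^n((t-t_n)/T_n)$ and $u^h=\mathbf U+\eta$. Solve the elliptic equations of (2.1) on this segment, with $p(u)$ replaced by $p(u^h+\Pi u^e)$ and with the Cauchy data of $\sigma_n\rho\,y^{z^n}(\cdot-t_n)$ at $t_n$. These equations are locally Lipschitz with linear growth, so the solution exists on the whole segment.

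2. Let $\hat z^{n+1}$ correspond to the Cauchy data at $t_{n+1}$, as in Lemma 4.2. The new $z^{n+1}$ is the point of $D_{j(n+1)}$ nearest to $\hat z^{n+1}$.

3. Let $\tilde\eta=\mathcal L^{-1}\mathcal R(\cdot,\eta,\Pi u^e)$. The new $\eta^n$ is the restriction of $\tilde\eta$ to $[t_n,t_{n+1}]$, rescaled to $[0,1]$.

4. The new $\xi^n$ is the point of $[-1,1]$ nearest to $\xi^n-\sigma_{n+1}[\tilde\eta_m](t_{n+1})$.

By (5.2) and Lemma 5.1, for small $\rho$,

$$|\tilde\eta|+|\tilde\eta'|+|\tilde\eta''|\le2C_2C_3\rho^2\le C_1\rho^2.$$

So the map takes $\mathcal C$ into itself. It is continuous, and its image is relatively compact by the Arzelà–Ascoli theorem. Schauder's theorem gives a fixed point. We claim that the corresponding function $u=u^h+u^e$ solves (2.1) on $\mathbb R$.

*The retraction $\Pi$ is inactive.* At the fixed point, $\eta=\tilde\eta$. Starting from $t_n$, the function $u$ solves (2.1) for as long as $|\zeta[u^e]|\le Z\rho$. Lemma 4.2 improves this bound to $(Z-1)\rho$. By continuity, $u$ solves (2.1) on all of $[t_n,t_{n+1}]$.

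*The elliptic modes match.* By (5.1), $\hat z^{n+1}$ is within $\varepsilon_1$ of $\mathcal F_{j(n)}(z^n,\xi^n)$ when $\rho$ is small. By (C1) it lies in $D_{j(n+1)}$, so $z^{n+1}=\hat z^{n+1}$. Hence $u^e$ is $C^1$ at $t_{n+1}$.

*The remaining jump vanishes.* The modes $k<m$ are $C^1$ by construction, and $u_m'(t_{n+1}^\pm)=0$. So Lemma 4.3 applies at $t_{n+1}$. If $\xi^n=\pm1$, this lemma and (C2) give

$$\pm\sigma_{n+1}[\eta_m](t_{n+1})>0.$$

Step 4 would then move $\xi^n$ away from $\pm1$, which is impossible at a fixed point. Therefore $|\xi^n|<1$, and step 4 forces $[\eta_m](t_{n+1})=0$.

Thus $u$ is a $t_P$-periodic solution of the truncated system, and it satisfies (1.4). The threshold for $\rho$ and the constant in (1.4) do not depend on $N$, $P$ or $\sigma$.

### 5.4. Proof of Theorem 1.1

We now return to the full system (2.1), with the parameters fixed.

**Lemma 5.2.** *Consider a family of solutions of the modal equations (2.1) on $\mathbb R$ for which $(u,u')$ is uniformly bounded in $X$. Then $\sum_{l>N}(u_l'^2+\omega_l^2u_l^2)\to0$ as $N\to\infty$, uniformly in $t$ and over the family.*

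*Proof.* The functions $p$ and $p'=2\langle Au,u'\rangle$ are bounded. For large $l$, the quantity

$$\mathcal E_l=u_l'^2+(\omega_l^2+\mu_lp)u_l^2+\delta u_lu_l'$$

is comparable to $u_l'^2+\omega_l^2u_l^2$. It satisfies

$$\mathcal E_l'=-\delta\mathcal E_l+\mu_lp'u_l^2-\rho(Bu)_l(2u_l'+\delta u_l).$$

Since $\mu_lu_l^2\le C\mathcal E_l/\mu_l$, for all sufficiently large $l$ we get $\mathcal E_l'\le-\frac\delta2\mathcal E_l+C\delta^{-1}(Bu)_l^2$. Integrating from $-\infty$ and summing gives

$$\sup_t\sum_{l>N}\mathcal E_l\le C\delta^{-2}\sup_t\sum_{l>N}(Bu)_l^2.$$

The right-hand side tends to zero uniformly, because $B:D(A)\to H$ is compact. ∎

Let $\sigma$ be periodic, and let $u^N$ be the solutions from Section 5.3, all with the same $P$. They are bounded in $X$, and each mode is bounded in $C^2(\mathbb R)$. Along a subsequence every $t_n$ converges, and every mode converges in $C^1_{\rm loc}$.

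The bound in $D(A)$ implies that $p(u^N)$ and each $(Bu^N)_k$ also converge locally uniformly. So the limit $u$ is a periodic solution of the full system (2.1). It satisfies (1.4) by Fatou's lemma. By Lemma 5.2, $(u,u')$ is continuous in $X$, so $u$ is a solution of (1.2).

For an arbitrary $\sigma$, choose periodic sequences that agree with $\sigma$ on $[-n,n]$. The same compactness argument, as $n\to\infty$, gives a solution satisfying (1.4). ∎

### 5.5. Proof of Theorem 1.2

Let $\mathcal K$ be the closure in $X$ of the union of the orbits from Theorem 1.1. It is invariant and bounded, and by Lemma 5.2 it is compact.

Take two of these solutions, $u$ and $\tilde u$, with signs $\sigma,\tilde\sigma$ and times $t_j,\tilde t_j$. Suppose that $|u_m-\tilde u_m|<q(0)/2$ on $[0,nC\rho^{-2}]$. By (1.4), each $t_j$ in this interval lies within a bounded distance of some $\tilde t_{j'}$ with $\tilde\sigma_{j'}=\sigma_j$, and conversely. Consecutive times are at least $\rho^{-1/2}$ apart, and $t_0=\tilde t_0=0$. Induction on $j$ gives $j'=j$, so $\sigma_j=\tilde\sigma_j$ for $0\le j<n$.

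Therefore $\mathcal K$ contains $2^n$ points whose orbits are separated by a fixed distance within time $nC\rho^{-2}$. Its topological entropy is at least $\rho^2(\log2)/C$.

The order of the signs of the excursions can be read from $u_m$. So periodic sequences that are not shifts of each other give different periodic orbits, and there are infinitely many of them. ∎

## 6. Concluding remarks

We have shown that the autonomous panel flutter equation is chaotic on an open set of parameters which accumulates at $\rho=\delta=0$ for all but countably many post-buckling loads. For fixed $K$ the proof uses the independence of only finitely many frequencies. The condition $a\ne\frac12$ is needed only when $m=1$.

The results do not cover the moderate values of $\rho$ and $\delta$ used in Dowell's simulations, nor the structural damping included in [10]. We also do not claim that $\mathcal K$ attracts an open set of initial data.

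## References

[1] F. Battelli and M. Fečkan, Chaos in the beam equation, *J. Differential Equations* 209 (2005), 172–227.

[2] M. Berti and C. Carminati, Chaotic dynamics for perturbations of infinite-dimensional Hamiltonian systems, *Nonlinear Anal.* 48 (2002), 481–504.

[3] J. Carr, *Applications of Centre Manifold Theory*, Applied Mathematical Sciences 35, Springer.

[4] I. Chueshov, *Introduction to the Theory of Infinite-Dimensional Dissipative Systems*, Acta, Kharkiv, 2002.

[5] I. Chueshov, E. H. Dowell, I. Lasiecka and J. T. Webster, Mathematical aeroelasticity: a survey, arXiv:1512.07292.

[6] A. Czechowski and P. Zgliczyński, Existence of periodic solutions of the FitzHugh–Nagumo equations for an explicit range of the small parameter, *SIAM J. Appl. Dyn. Syst.* 15 (2016), 1615–1655.

[7] E. H. Dowell, Nonlinear oscillations of a fluttering plate, *AIAA J.* 4 (1966), 1267–1275.

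[8] E. H. Dowell, Flutter of a buckled plate as an example of chaotic motion of a deterministic autonomous system, *J. Sound Vib.* 85 (1982), 333–344.

[9] P. Holmes, Bifurcations to divergence and flutter in flow-induced oscillations: a finite dimensional analysis, *J. Sound Vib.* 53 (1977), 471–503.

[10] P. Holmes and J. Marsden, Bifurcation to divergence and flutter in flow-induced oscillations: an infinite dimensional analysis, *Automatica* 14 (1978), 367–384.

[11] P. Holmes and J. Marsden, A partial differential equation with infinitely many periodic orbits: chaotic oscillations of a forced beam, *Arch. Rational Mech. Anal.* 76 (1981), 135–165.

[12] J. S. Howell, I. Lasiecka and J. T. Webster, Quasi-stability and exponential attractors for a non-gradient system: applications to piston-theoretic plates with internal damping, arXiv:1609.02211.

[13] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics: Non-Relativistic Theory*, 3rd ed., Pergamon, 1977.

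[14] L. M. Lerman, Hamiltonian systems with loops of a separatrix of a saddle-center, *Selecta Math. Soviet.* 10 (1991), 297–306.

[15] X.-B. Lin, Using Melnikov's method to solve Silnikov's problems, *Proc. Roy. Soc. Edinburgh Sect. A* 116 (1990), 295–325.

[16] A. Mielke, P. Holmes and O. O'Reilly, Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center, *J. Dynam. Differential Equations* 4 (1992), 95–126.

[17] T. V. Smelova and E. H. Dowell, On necessary conditions for chaotic motion of a buckled plate with external excitation in an aerodynamic flow, *ASME Applied Mechanics Division*, 1994.

[18] K. Yagasaki, Homoclinic and heteroclinic behavior in an infinite-degree-of-freedom Hamiltonian system: chaotic free vibrations of an undamped, buckled beam, *Phys. Lett. A* 285 (2001), 55–62.

[19] P. Zgliczyński and M. Gidea, Covering relations for multidimensional dynamical systems, *J. Differential Equations* 202 (2004), 32–58.
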